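\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conditions}[theorem]{Conditions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dia}{\diamond}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\pvar}{p\text{-}\mathrm{var}}

\title{\textsc{Wick integrals via mixtures of exponentials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Bellingeri and Ferrucci that the Wick integral
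\[
\int_s^t f(X_u)\dia \dif X_u
\]
of an entire one-form against a possibly non-Gaussian process exists, and differs from the Young integral by a series of cumulant corrections. Writing $f$ as a mixture of exponentials, we show that a Wick--Riemann sum is an ordinary Riemann sum minus the time integral of a single continuous function. The limit can then be taken path by path. The theorem is obtained in full, with no diagram formulae, polynomial approximation or uniform integrability argument.
\end{abstract}

\section*{Introduction}

A probability law with finite moments comes with a family of centred polynomials which differentiate like monomials, going back to Appell \cite{Appell} and Wick \cite{Wick}. Multiplying these polynomials by adding their exponents defines the Wick product $\dia$; see \cite{Janson} for Gaussian laws and \cite{EPTZ} for general ones. For many Gaussian processes, Riemann sums formed with $\dia$ converge to a centred stochastic integral \cite{DHP,NT}.

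Bellingeri and Ferrucci \cite{BF} carried this construction over to non-Gaussian processes of finite $p$-variation, $p<2$. Their main result \cite[Theorem 3.5]{BF} says that, for entire integrands of small enough exponential type, the Wick--Riemann sums converge to the Young integral minus a series with one term for each order of cumulant.

The purpose of this note is to give a simpler proof, in which the orders are not separated until after the limit has been taken. In Section~\ref{sec:product} we compute the Wick product of an exponential $e^{\theta\cdot X}$ with a random variable $Y$. It is the ordinary product, with $Y$ shifted by the amount that its mean moves under the exponential tilt. In Section~\ref{sec:mix} we write any admissible integrand as an integral of exponentials over a compact torus, and integrate this formula. In Section~\ref{sec:int} we deduce, for every partition $\pi$ of $[s,t]$, the exact identity
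\[
\underbrace{\sum_{[u,v]\in\pi} f(X_u)\dia (X_v-X_u)}_{\text{Wick--Riemann sum}}
=\underbrace{\sum_{[u,v]\in\pi} f(X_u)(X_v-X_u)}_{\text{Riemann sum}}
-\int_s^t \Phi(X_{a_\pi},a_\pi,a)\,\dif a ,
\]
where $a_\pi$ is the last point of $\pi$ not exceeding $a$, and $\Phi$ is deterministic and continuous. Their result, restated here as Theorem~\ref{thm:main}, follows by letting the mesh go to zero. Apart from Cauchy's formula and basic integration theory, the only result we quote is Young's theorem. We end by deriving the It\^o formula \cite[Theorem 3.7]{BF}.

\subsection*{Comparison with earlier work}

The only earlier proof we know is that of \cite{BF}. It obtains the Wick product of polynomials from a diagram formula (Theorem 1.10 there). It then extends the case of a linear factor to entire functions by truncating their Appell series (Proposition 2.4), which requires a convergence theory for these series (Theorem 2.1), a Stirling-type estimate on derivatives (Lemma A.1) and a bound on cumulants with one small argument (Lemma 2.3). Finally it takes a Riemann--Stieltjes limit for each multiindex, upgrades each limit to $L^1$ by uniform integrability, and resums. Here these three stages are replaced, respectively, by one differentiation of a generating function, one integration over a torus, and the continuity of $\Phi$. No result of \cite{BF} is used.

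The ingredients are classical. Lemma~\ref{lem:polya} is P\'olya's representation \cite{Polya}, \cite[Ch.~5]{Boas}, which we prove using the Laplace-integral form of the Borel transform. Inserting a generating function into it is the kernel expansion method of Boas and Buck \cite[\S\S3, 9]{BB}. The representation also appears, in $d$ variables, in \cite[Appendix A]{BF}, where it serves to establish Appell expansions. Lemma~\ref{lem:exp} is a form of the raising operator of umbral calculus \cite{Roman}. For polynomials in one variable, the same generating-function calculation is given by Boguslavskaya \cite[Proposition 3.4]{Bog}, who also considers real superpositions of normalised exponentials \cite[\S3.5]{Bog}. Computing first with exponentials is standard in Gaussian Wick calculus \cite{Janson,DHP}, and the comparison of Wick sums with ordinary sums is the strategy of \cite{NT,BF}. Our contribution is the observation that P\'olya's representation can be applied to the Wick--Riemann sums themselves, after which little remains to be proved.

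\section{The Wick product and exponential tilting}\label{sec:product}

For $z,w\in\CC^d$ we write $z\cdot w=\sum_i z_iw_i$. Absolute values, quotients and inequalities of vectors are entrywise, and $I,K\in\mathbb N_0^d$ are multiindices. For $R\in(0,\infty]^d$ and $\rho\in(0,\infty)^d$ let
\[
D_R=\{\theta\in\CC^d:|\theta|<R\},\qquad \TT_\rho=\{\theta\in\CC^d:|\theta|=\rho\}.
\]
If $\varphi(\theta)=\sum_I\varphi_I\theta^I$ is holomorphic on $D_R$ and $\rho<\rho'<R$, Cauchy's inequalities give
\begin{equation}\label{eq:cauchy}
|\varphi_I|\,\rho^I\le(\rho/\rho')^I\max_{\TT_{\rho'}}|\varphi| .
\end{equation}
In particular the Taylor series of $\varphi$ can be integrated term by term against any finite complex measure on $\TT_\rho$, and the resulting series converges absolutely.

In this section and the next, $(X,Y)$ is a random vector in $\R^d\times\R$. We assume that $\E e^{\delta|Y|}<\infty$ for some $\delta>0$, and that $\M(\theta)\coloneqq\E e^{\theta\cdot X}$ is defined and non-zero on $D_R$. For $0<\rho<R$ we then have
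\begin{equation}\label{eq:signs}
\E e^{\rho\cdot|X|}\le\sum_{\epsilon\in\{\pm1\}^d}\M(\epsilon_1\rho_1,\dots,\epsilon_d\rho_d)<\infty ,
\end{equation}
and hence also $\E[|Y|e^{\rho\cdot|X|}]<\infty$, by H\"older's inequality.

The \emph{Appell polynomials} of $(X,Y)$ are defined by the expansion, for $(\theta,\eta)$ near $0$,
\begin{equation}\label{eq:gen}
\frac{e^{\theta\cdot x+\eta y}}{\E e^{\theta\cdot X+\eta Y}}=\sum_{K,n}(x,y)^{\dia(K,n)}\,\frac{\theta^K\eta^n}{K!\,n!},
\end{equation}
and the \emph{Wick product} $\dia$ is the bilinear operation which adds their exponents. We abbreviate $(x,y)^{\dia(K,0)}$ to $x^{\dia K}$. Since $y=(x,y)^{\dia(0,1)}+\E Y$, we have
\begin{equation}\label{eq:raise}
x^{\dia K}\dia y=(x,y)^{\dia(K,1)}+\E[Y]\,x^{\dia K}.
\end{equation}

All the corrections below come from the function
\begin{equation}\label{eq:c}
c(\theta)\coloneqq\frac{\E[Ye^{\theta\cdot X}]}{\M(\theta)}-\E Y=\sum_{I\ne0}\kappa[X^I,Y]\,\frac{\theta^I}{I!},
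\end{equation}
which is holomorphic on $D_R$ and depends linearly on $Y$. Here $\kappa[X^I,Y]$ is the joint cumulant of $Y$ and of $I_i$ copies of $X^i$ for each $i$. The expansion is just the definition of these cumulants, because the quotient equals $\partial_\eta\log\E e^{\theta\cdot X+\eta Y}|_{\eta=0}$.

\begin{lemma}[Wick product with an exponential]\label{lem:exp}
For all $(x,y)\in\R^d\times\R$, the following Taylor expansions hold on $D_R$:
\[
\frac{e^{\theta\cdot x}}{\M(\theta)}=\sum_K x^{\dia K}\,\frac{\theta^K}{K!},\qquad
\frac{e^{\theta\cdot x}}{\M(\theta)}\big(y-c(\theta)\big)=\sum_K (x^{\dia K}\dia y)\,\frac{\theta^K}{K!}.
\]
\end{lemma}

\begin{proof}
Both left-hand sides are holomorphic on $D_R$, so it suffices to consider $\theta$ near $0$. For the first identity set $\eta=0$ in \eqref{eq:gen}. For the second, apply $\partial_\eta+\E Y$ to \eqref{eq:gen}, set $\eta=0$, and use \eqref{eq:raise}.
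\end{proof}

\section{Mixtures of exponentials and their Appell series}\label{sec:mix}

We say that $f\colon\R^d\to\R$ is \emph{of type} $r\in[0,\infty)^d$ if it extends to an entire function with $|f(z)|\le Ce^{r\cdot|z|}$ on $\CC^d$, for some constant $C$.

\begin{lemma}[P\'olya's representation]\label{lem:polya}
Let $f$ be of type $r$ and let $\rho>r$. There is a complex measure $\nu$ on $\TT_\rho$, of finite total variation $\|\nu\|$, such that for all $I$ and all $z\in\CC^d$
\begin{equation}\label{eq:polya}
\partial_If(z)=\int\theta^Ie^{\theta\cdot z}\,\nu(\dif\theta),\qquad\text{and hence}\qquad|\partial_If(z)|\le\|\nu\|\,\rho^Ie^{\rho\cdot|z|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be the uniform probability measure on $\TT_\rho$ and set
\[
\nu(\dif\theta)\coloneqq\bigg(\int_{[0,\infty)^d}f(\tau/\theta)\,e^{-\tau_1-\dots-\tau_d}\,\dif\tau\bigg)\,m(\dif\theta).
\]
The integrand is bounded in modulus by $C\exp(-\sum_i(1-r_i/\rho_i)\tau_i)$, so $\nu$ is finite and Fubini's theorem applies. Expanding $f$ in its Taylor series, and using that $\int\theta^{K-I}\,m(\dif\theta)=0$ for $I\neq K$, we get
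\[
\int\theta^Kf(\tau/\theta)\,m(\dif\theta)=\partial_Kf(0)\,\frac{\tau^K}{K!}.
\]
Integrating against $e^{-\tau_1-\dots-\tau_d}\,\dif\tau$ gives $\int\theta^K\,\nu(\dif\theta)=\partial_Kf(0)$. Multiply by $z^K/K!$ and sum over $K$ to obtain $f(z)=\int e^{\theta\cdot z}\,\nu(\dif\theta)$, then differentiate under the integral sign.
\end{proof}

Let $f$ be of type $r<R$. As in \cite[Section 2]{BF}, its Wick product with $y$ is defined by multiplying its Appell series $\sum_K a_Kx^{\dia K}/K!$ by $y$ term by term:
\begin{equation}\label{eq:def}
f(x)\dia y\coloneqq\sum_K\frac{a_K}{K!}\,(x^{\dia K}\dia y),\qquad a_K\coloneqq\E\,\partial_Kf(X).
\end{equation}
The random variable $f(X)\dia Y$ is the value of this function at $(X,Y)$.

\begin{proposition}[Wick product with a linear factor]\label{prop:product}
Let $f$ be of type $r$, let $r<\rho<R$, and let $\nu$ be as in Lemma~\ref{lem:polya}. At every point, the Appell series of $f$ converges absolutely to $f$, the series \eqref{eq:def} converges absolutely, and
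\begin{equation}\label{eq:product}
f(x)\dia y=f(x)\,y-\int e^{\theta\cdot x}c(\theta)\,\nu(\dif\theta).
\end{equation}
Moreover $\E[f(X)\dia Y]=\E[f(X)]\,\E[Y]$.
\end{proposition}

\begin{proof}
Since $(1+|Y|)e^{\rho\cdot|X|}$ is integrable, Fubini's theorem lets us exchange $\E$ with the $\nu$-integrals. By \eqref{eq:polya} we thus have $a_K=\int\theta^K\M(\theta)\,\nu(\dif\theta)$. The claims about the two series, including \eqref{eq:product}, now follow by integrating the two expansions of Lemma~\ref{lem:exp} against $\M(\theta)\,\nu(\dif\theta)$. For the last claim, rewrite \eqref{eq:c} as $\E[e^{\theta\cdot X}(Y-c(\theta))]=\M(\theta)\,\E Y$ and integrate against $\nu$.
\end{proof}

\section{Wick integrals and their correction formulae}\label{sec:int}

From now on $X=(X_t)_{t\in[0,T]}$ is a process in $\R^d$, with increments $X_{u,v}=X_v-X_u$. A repeated index $j$ is summed from $1$ to $d$. The hypotheses are those of \cite[Conditions 3.1]{BF}.

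\begin{conditions}\label{cond}\leavevmode
\begin{enumerate}
\item For some $p\in[1,2)$, almost every path of $X$ is continuous and has finite $p$-variation.
\item For some polyradius $R>0$ and all $u,v\in[0,T]$, the function $\E e^{z\cdot X_u+w\cdot X_v}$ is defined and non-zero for $(z,w)\in D_R\times D_R$. Its holomorphic logarithm $\K_{u,v}(z,w)$, normalised to vanish at the origin, is differentiable in $v$, and $\partial_v\K_{u,v}(z,w)$ is bounded and jointly continuous in $(u,v,z,w)$.
\item For each $t>0$, the law of $X_t$ has a density on some open set to which it gives positive mass.
\end{enumerate}
\end{conditions}

By the second condition, the previous sections apply to the pairs $(X_u,X_v^j)$ and $(X_u,X^j_{u,v})$. The Wick products in the next definition are taken with respect to the latter.

\begin{definition}[{\cite[Definition 3.2]{BF}}]\label{def:int}
Let $f_1,\dots,f_d$ be of type $r<R$ and let $0\le s<t\le T$. The \emph{Wick integral} is
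\[
\int_s^tf_j(X_u)\dia\dif X^j_u\coloneqq\lim_{n\to\infty}\sum_{[u,v]\in\pi_n}f_j(X_u)\dia X^j_{u,v},
\]
where $(\pi_n)$ is any sequence of partitions of $[s,t]$ whose mesh tends to $0$.
\end{definition}

We use Young's theorem in the following form; see \cite{Young}, or \cite[Theorem 1.16]{LCL} and its proof. If $g,h\colon[s,t]\to\R$ are continuous and of finite $p$-variation, $1\le p<2$, then the sums $\sum_{[u,v]\in\pi}g_uh_{u,v}$ converge to the Young integral $\int_s^tg\,\dif h$ as the mesh of $\pi$ tends to $0$, and for every $\pi$
\begin{equation}\label{eq:young}
\Big|\sum_{[u,v]\in\pi}g_uh_{u,v}\Big|\le C_p\big(|g_s|+\|g\|_{\pvar}\big)\|h\|_{\pvar}.
\end{equation}
Finally, we set
\[
\kappa^{I,j}(u,v)\coloneqq\kappa[X_u^I,X_v^j],\qquad\kappa^{I,j}(u,\dif u)\coloneqq\partial_v\kappa^{I,j}(u,v)\big|_{v=u}\,\dif u .
\]
The second expression is written $\kappa^{I,j}(u,\dots,u,\dif u)$ in \cite{BF}. The existence and continuity of the derivative are checked in the proof below.

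\begin{theorem}[It\^o--Stratonovich formula, {\cite[Theorem 3.5]{BF}}]\label{thm:main}
Let $X$ satisfy Conditions~\ref{cond}, let $f_1,\dots,f_d$ be of type $r<R$, and let $0\le s<t\le T$.
\begin{enumerate}
\item[(i)] The limit in Definition~\ref{def:int} exists almost surely, and
\begin{equation}\label{eq:main}
\int_s^tf_j(X_u)\dia\dif X^j_u=\int_s^tf_j(X_u)\,\dif X^j_u-\sum_{I\ne0}\frac1{I!}\int_s^t\partial_If_j(X_u)\,\kappa^{I,j}(u,\dif u).
\end{equation}
The first integral on the right is a Young integral, and the series converges absolutely, both almost surely and in $L^1$.
\item[(ii)] Suppose that $\|X\|_{\pvar}$ has moments of all orders and that $\sup_ue^{\sigma\cdot|X_u|}\in L^1$ for some $\sigma>r$. (The latter holds if $e^{\sigma\cdot\|X\|_\infty}\in L^1$, with the supremum norm taken entrywise.) Then the limit also exists in $L^1$.
\item[(iii)] If moreover $\E X\equiv0$, then the Wick integral has mean zero, and
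\[
\E\int_s^tf_j(X_u)\,\dif X^j_u=\sum_{I\ne0}\frac1{I!}\int_s^t\E[\partial_If_j(X_u)]\,\kappa^{I,j}(u,\dif u).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $r<\rho<\rho'<R$, with $\rho<\sigma$ in parts (ii) and (iii), and let $\nu_j$ be the measure on $\TT_\rho$ given by Lemma~\ref{lem:polya} for $f_j$. The constants implicit in $\lesssim$ are deterministic and do not depend on $I$, $x$, the time variables or the partition.

We first define $\Phi$. For the pair $(X_u,X^j_v)$, the function \eqref{eq:c} is
\[
c^j_{u,v}(\theta)=\partial_{w_j}\K_{u,v}(\theta,0)-\partial_{w_j}\K_{u,v}(0,0).
\]
Since $\partial_v\K$ is continuous, Cauchy's integral formula for $\K_{u,v}$ can be differentiated in $v$ under the integral sign. Hence $\partial_v\K_{u,v}$ is holomorphic, $\partial_v$ commutes with derivatives in $(z,w)$, and the mixed derivatives are jointly continuous. Therefore
\[
\gamma^j_{u,v}(\theta)\coloneqq\partial_vc^j_{u,v}(\theta)=\sum_{I\ne0}\partial_v\kappa^{I,j}(u,v)\,\frac{\theta^I}{I!}
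\]
is holomorphic in $\theta$ and continuous on $[0,T]^2\times D_R$. Define the continuous function
\begin{equation}\label{eq:Phi}
\Phi(x,u,v)\coloneqq\int e^{\theta\cdot x}\gamma^j_{u,v}(\theta)\,\nu_j(\dif\theta)=\sum_{I\ne0}\frac1{I!}\,\partial_If_j(x)\,\partial_v\kappa^{I,j}(u,v),
\end{equation}
where the series comes from termwise integration and \eqref{eq:polya}. Each $\gamma^j$ is bounded on the compact set $[0,T]^2\times\TT_{\rho'}$, so \eqref{eq:cauchy} and \eqref{eq:polya} give, for each $j$ separately,
\begin{equation}\label{eq:bound}
\frac1{I!}\big|\partial_If_j(x)\,\partial_v\kappa^{I,j}(u,v)\big|\lesssim(\rho/\rho')^I\,e^{\rho\cdot|x|}.
\end{equation}

Because \eqref{eq:c} is linear in $Y$, the function $c$ of the pair $(X_u,X^j_{u,v})$ is $c^j_{u,v}-c^j_{u,u}=\int_u^v\gamma^j_{u,a}\,\dif a$. Insert this into \eqref{eq:product}, exchange the two integrals, and sum over $j$ and over the intervals of a partition $\pi$ of $[s,t]$. With $a_\pi$ the last point of $\pi$ not exceeding $a$, the result is
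\begin{equation}\label{eq:key}
\sum_{[u,v]\in\pi}f_j(X_u)\dia X^j_{u,v}=\sum_{[u,v]\in\pi}f_j(X_u)\,X^j_{u,v}-\int_s^t\Phi(X_{a_\pi},a_\pi,a)\,\dif a .
\end{equation}

(i) Fix a continuous path of finite $p$-variation and let the mesh tend to $0$. Each $f_j$ is Lipschitz on bounded sets, so $f_j(X)$ has finite $p$-variation and the sum on the right of \eqref{eq:key} converges to the Young integral. By continuity of $\Phi$ and of the path, the last integrand converges uniformly to $\Phi(X_a,a,a)$. By \eqref{eq:bound}, the series \eqref{eq:Phi} for this limit can be integrated term by term, and we obtain \eqref{eq:main} with an absolutely convergent series.

By \eqref{eq:bound} again, the $I$-th term of that series has $L^1$ norm $\lesssim(\rho/\rho')^I\sup_u\E e^{\rho\cdot|X_u|}$. The supremum is finite by \eqref{eq:signs}, since $\E e^{w\cdot X_u}=\exp\K_{0,u}(0,w)$ is continuous in $u$ for each $w\in D_R$. The norms are therefore summable.

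(ii) Let $W=\sup_ue^{\rho\cdot|X_u|}$ and $V=\|X\|_{\pvar}$. By \eqref{eq:polya} and the convexity of $x\mapsto e^{\rho\cdot|x|}$, the functions $f_j$ and their first derivatives are $\lesssim W$ in modulus on the convex hull of the path. Hence $\|f_j(X)\|_{\pvar}\lesssim WV$, and by \eqref{eq:young} and \eqref{eq:bound} the right-hand side of \eqref{eq:key} is $\lesssim W(1+V)^2$ in modulus. Since $\rho<\sigma$, we have $W\in L^q$ for some $q>1$, so this bound is integrable by H\"older's inequality. Dominated convergence gives the limit in $L^1$.

(iii) The left-hand side of \eqref{eq:key} has mean zero by Proposition~\ref{prop:product}, hence so does its $L^1$ limit. Now take expectations in \eqref{eq:main}. The bound used at the end of (i) allows $\E$ to pass inside the series and the time integrals.
\end{proof}

\begin{remark}[What the proof uses]
The third of Conditions~\ref{cond} was not needed. Its role in \cite{BF} is to ensure that the random variable $f_j(X_u)$ determines the function $f_j$. The exceptional null set in (i) is the set of paths that violate the first condition, so it does not depend on $f$, on $s,t$ or on the partitions. Finite $p$-variation was used only for the ordinary Riemann sums: by \eqref{eq:key}, their difference from the Wick--Riemann sums converges along every continuous path.
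\end{remark}

For completeness we also deduce the change-of-variables formula. Let $\kappa^H(u)$ denote the cumulants of $X_u$, so that $\log\E e^{\theta\cdot X_u}=\sum_{H\neq0}\kappa^H(u)\theta^H/H!$, and put $\kappa^H(\dif u)=\frac{\dif}{\dif u}\kappa^H(u)\,\dif u$. For a multiindex $H$, we write $|H|$ for its order $H_1+\dots+H_d$.

\begin{theorem}[It\^o formula, {\cite[Theorem 3.7]{BF}}]
Let $X$ satisfy Conditions~\ref{cond} and let $F$ be of type $r<R$. Then, almost surely,
\[
F(X_t)-F(X_s)=\int_s^t\partial_jF(X_u)\dia\dif X^j_u+\sum_{|H|\ge2}\frac1{H!}\int_s^t\partial_HF(X_u)\,\kappa^H(\dif u).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:polya}, Theorem~\ref{thm:main} applies to $f_j=\partial_jF$. The Young integral equals $F(X_t)-F(X_s)$ by Taylor's formula, since the path has zero quadratic variation. Group the terms $(I,j)$ of the series in \eqref{eq:main} according to the multiindex $H=I+e_j$, where $e_j$ is the $j$-th unit vector. The coefficient of $\partial_HF(X_u)\,\dif u$ is then the coefficient of $\theta^H$ in $\theta_j\gamma^j_{u,u}(\theta)$. It therefore suffices to show that, for $0<u<T$ and real $\theta\in D_{R/2}$,
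\begin{equation}\label{eq:diag}
\frac{\dif}{\dif u}\log\E e^{\theta\cdot X_u}=\theta_j\Big(\gamma^j_{u,u}(\theta)+\frac{\dif}{\dif u}\E X^j_u\Big).
\end{equation}

For real $w\in D_{R/2}$ let $h_v(w)=\K_{u,v}(\theta-w,w)=\log\E e^{\theta\cdot X_u+w\cdot X_{u,v}}$. Each $h_v$ is convex by H\"older's inequality, and $h_u$ is constant. Thus $(h_v-h_u)/(v-u)$ is convex for $v>u$ and concave for $v<u$, so its limit $\psi=\partial_vh_v|_{v=u}$ is affine. As $h_v(0)$ does not depend on $v$, we have $\psi(0)=0$, and so $\psi(\theta)=\theta_j\,\partial_j\psi(0)$. This is \eqref{eq:diag}, because
\[
h_v(\theta)=\log\E e^{\theta\cdot X_v},\qquad\partial_jh_v(0)=c^j_{u,v}(\theta)-c^j_{u,u}(\theta)+\E X^j_{u,v}.\qedhere
\]
\end{proof}

\end{document}
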